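\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LimitN}{\overset{N\to\infty}{\longrightarrow}}
\newcommand{\LimitD}{\overset{d}{\longrightarrow}}
\newcommand{\LimitP}{\overset{\mathbb{P}}{\longrightarrow}}

\title{A short proof of the extremal limit for heavy-tailed fork-join queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Schol, Vlasiou, and Zwart on the $N$-server fork-join queue in which each service time is a regularly varying job size multiplied by a Weibull-like factor. The theorem states that the rescaled maximum waiting time converges in $D[0,T]$, as $N\to\infty$, to the supremum of an extremal process with negative drift. We cut each Weibull-like factor at a slowly growing level. The parts below this level give every server the same drift. The parts above it form a matrix that picks out the largest job from every set of jobs. A quantile coupling then places the queue next to its limit, so that neither finite-dimensional distributions nor tightness in $D[0,T]$ have to be examined. The same estimates give the steady-state limit.
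\end{abstract}

\section{Introduction}\label{sec:intro}

In a fork-join queue, every job is divided over $N$ parallel servers, and its delay is governed by the most congested one. Schol, Vlasiou, and Zwart \cite{SVZ} considered this system with service times $A_{i,j}B_j$. Here, the size $B_j$ of job $j$ is regularly varying, and the factor $A_{i,j}$ at server $i$ is Weibull-like. Their main result \cite[Thm.\ 2]{SVZ} is a functional limit theorem for the maximum waiting time as $N\to\infty$. They also obtained limits for an auxiliary process and for the steady state.

We prove these three results again, for the full range of parameters and with no further conditions. The main theorem comes down to three union bounds and a coupling. Its probabilistic ingredients are the inequalities of Markov and Hoeffding and the law of large numbers, and we use no result from \cite{SVZ}. The proof in \cite{SVZ} is the only earlier one that we know of, and we compare the two in Section \ref{subsec:ideas}.

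This work belongs to the literature on fork-join queues with many servers; cf.\ the thesis \cite{thesis}. Limit theorems for light-tailed services are given in \cite{SVZmor,SVZqs}. For heavy-tailed jobs and a fixed number of servers, tail estimates are given in \cite{RBB}.

Our argument also draws on two classical themes. The first is that a sum of Weibull-like variables becomes large through a single term; cf.\ \cite{BKLP}. For weighted sums, this is the term with the largest weight, as shown by Gantert, Ramanan, and Rembart \cite{GRR} and by Aurzada \cite{Aurzada}. We need this principle for many weight vectors at once, and we prove the required form directly. The second theme is the embedding of sample maxima in an extremal process; cf.\ Resnick and Rubinovitch \cite{RR}, Deheuvels \cite{Deheuvels}, and Fahrner and Stadtm\"uller \cite{FS}. Our coupling is this known device, applied to maxima over intervals.

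Section \ref{sec:model} contains the model, the statements, and an outline of the argument. Three elementary lemmas are collected in Section \ref{sec:prelim}. In Section \ref{sec:approx}, we approximate the work that arrives in an arbitrary interval, and in Section \ref{sec:process}, we deduce process convergence. Section \ref{sec:steady}, which is not needed for the main theorem, treats the steady state.

\section{Model and main results}\label{sec:model}

Job $j$ brings an amount of work $A_{i,j}B_j$ to server $i$, and the next job arrives $T_j$ time units later. For integers $0\leq k\leq l$, we write
\[
S_i(k,l)=\sum_{j=k+1}^{l}(A_{i,j}B_j-T_j),\qquad B^*(k,l)=\max_{k<j\leq l}B_j,
\]
where empty sums and maxima equal $0$. The system starts empty, so the transient and steady-state waiting times at server $i$ are represented by
\begin{align}\label{eq:W}
W_i(t)=\max_{0\leq k\leq\lfloor t\rfloor}S_i(k,\lfloor t\rfloor),\qquad W_i(\infty)=\sup_{k\geq0}S_i(0,k).
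\end{align}
We use $A$ and $B$ for generic copies of $A_{i,j}$ and $B_j$. The following assumptions are those of \cite{SVZ}; we spell out the non-negativity and independence that are understood there.

\begin{assumption}[Waiting time]\label{ass:model}
The families $(A_{i,j})$, $(B_j)$, and $(T_j)$ are independent, and each consists of non-negative i.i.d.\ random variables. Moreover,
\[
\log\Prob(A>x)\sim-qx^{\alpha}\ \text{ as }x\to\infty,\qquad \Prob(B>x)=L(x)/x^{\beta},\qquad \E[A]\E[B]-\E[T_1]=-\mu,
\]
where $0<\alpha<1$, $q>0$, $\beta>1$, $0<\mu<\infty$, and $L$ is slowly varying.
\end{assumption}

\begin{assumption}[Scaling]\label{ass:scaling}
We have $b_N=(\log N/q)^{1/\alpha}$ and $c_N=a_Nb_N$, where $a_N\to\infty$ and $c_N\sim a_N^{\beta}/L(a_N)$.
\end{assumption}

In \cite{SVZ}, such a sequence is written as $c_N=\tilde L(b_N)b_N^{\beta/(\beta-1)}$ with $\tilde L$ slowly varying. We do not need this form.

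\begin{assumption}[Limiting process]\label{ass:limit}
The variables $(X_{(s,t)},0\leq s\leq t)$ satisfy $X_{(r,t)}=\max(X_{(r,s)},X_{(s,t)})$ for $r\leq s\leq t$, are independent over disjoint intervals, and have distribution $\Prob(X_{(s,t)}\leq x)=\exp(-(t-s)/x^{\beta})$ for $x>0$. We set $X_{(t,t)}=0$ and $X_t=X_{(0,t)}$.
\end{assumption}

The two limiting processes are
\[
Y(t)=\sup_{s\in[0,t]}(X_s-\mu s),\qquad Z(t)=\sup_{s\in[0,t]}\big(X_{(s,t)}-\mu(t-s)\big).
\]
By the monotonicity of $X$, both suprema may be restricted to rational $s$ and $s=t$, so Assumption \ref{ass:limit} determines their laws. We work with the usual version of $X$; cf.\ \cite{Resnick}. That is, we take a Poisson process on $(0,\infty)^2$ with intensity $d\tau\,\beta y^{-\beta-1}dy$, and $X_{(s,t)}$ is the largest height $y$ of a point $(\tau,y)$ with $s<\tau\leq t$.

We fix $T>0$ and give $D[0,T]$ the Skorokhod $J_1$ topology. This topology is generated by the metric $d^0$ used in \cite{SVZ}, and also by
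\[
d(z_1,z_2)=\inf_{\lambda}\sup_{t\in[0,T]}\max\big(|\lambda(t)-t|,\,|z_1(t)-z_2(\lambda(t))|\big),
\]
where $\lambda$ runs over the increasing bijections of $[0,T]$; cf.\ \cite[Sec.\ 12]{Billingsley}. The first result concerns the auxiliary process.

\begin{theorem}[{\cite[Thm.\ 1]{SVZ}}]\label{thm:aux}
Under Assumptions \ref{ass:model}--\ref{ass:limit}, in $D[0,T]$ and as $N\to\infty$,
\[
\left(\sup_{s\in[0,t]}\frac{\max_{i\leq N}S_i(0,\lfloor sc_N\rfloor)}{c_N},t\in[0,T]\right)\LimitD\left(\sup_{s\in[0,t]}(X_s-\mu s),t\in[0,T]\right).
\]
\end{theorem}

The second result is the main theorem.

\begin{theorem}[{\cite[Thm.\ 2]{SVZ}}]\label{thm:main}
Under Assumptions \ref{ass:model}--\ref{ass:limit}, in $D[0,T]$ and as $N\to\infty$,
\[
\left(\frac{\max_{i\leq N}W_i(tc_N)}{c_N},t\in[0,T]\right)\LimitD\left(\sup_{s\in[0,t]}\big(X_{(s,t)}-\mu(t-s)\big),t\in[0,T]\right).
\]
\end{theorem}

The last two statements give the steady-state limit and the marginal distributions.

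\begin{theorem}[{\cite[Thm.\ 3]{SVZ}}]\label{thm:steady}
Under Assumptions \ref{ass:model}--\ref{ass:limit}, for every $x>0$,
\[
\Prob\Big(\max_{i\leq N}W_i(\infty)>xc_N\Big)\LimitN\Prob\Big(\sup_{t>0}(X_t-\mu t)>x\Big).
\]
\end{theorem}

\begin{proposition}[{\cite[Prop.\ 1]{SVZ}}]\label{prop:marginal}
Under Assumptions \ref{ass:model}--\ref{ass:limit}, for $x,t>0$,
\begin{align*}
\Prob(Y(t)>x)=\Prob(Z(t)>x)&=1-\exp\left(-\frac{x^{1-\beta}-(x+\mu t)^{1-\beta}}{\mu(\beta-1)}\right),\\
\Prob\Big(\sup_{s>0}(X_s-\mu s)>x\Big)&=1-\exp\left(-\frac{x^{1-\beta}}{\mu(\beta-1)}\right).
\end{align*}
\end{proposition}

\subsection{Main ideas of the proofs}\label{subsec:ideas}

When we look at the first $n$ jobs, we split each factor as $A_{i,j}=U^{(n)}_{i,j}+R^{(n)}_{i,j}$, where
\begin{align}\label{eq:split}
K_n=(\log n)^{2/\alpha},\qquad U^{(n)}_{i,j}=\min(A_{i,j},K_n),\qquad R^{(n)}_{i,j}=(A_{i,j}-K_n)^+.
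\end{align}
With $n=\lfloor Tc_N\rfloor$, the proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item The bounded parts $U^{(n)}_{i,j}$ obey the law of large numbers at all $N$ servers simultaneously. They produce the drift (Lemma \ref{lem:drift}).
\item In the $N\times n$ matrix $(R^{(n)}_{i,j})$, every row sums to at most about $b_N$, while every column has an entry of about $b_N$. Therefore, $\max_i\sum_jR^{(n)}_{i,j}w_j$ is about $b_N\max_jw_j$ for \emph{all} non-negative weights $w_j$ (Lemma \ref{lem:matrix}).
\item The job sizes can be generated from $X$ in such a way that $B^*(k,l)/a_N$ is close to $X_{(k/c_N,l/c_N)}$ for all $k\leq l\leq n$ (Lemma \ref{lem:coupling}).
\end{enumerate}

From \cite{SVZ}, we keep the plan of comparing the queue with the largest job size, the idea of separating small and large factors, and the easy bound on the column maxima. The proof given there begins with a fixed time. It uses Bennett's inequality, with separate cases $\beta>2$ and $\beta\leq2$, a truncated exponential moment estimate from \cite{BKLP}, and a law of large numbers for trimmed sums. Uniformity in time is obtained by partitioning $[0,T]$ and counting the records of $(B_j)$, and is then extended to two time parameters. Finally, finite-dimensional convergence and tightness are checked for two processes.

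None of these steps is needed here. Step 1 holds for all servers, so we never have to track which server leads. Step 2 holds for all weights, so it covers all intervals at once; its row bound is just Markov's inequality. Step 3 compares the paths themselves.

\subsection{Role of the assumptions}\label{subsec:role}

The condition $\alpha<1$ enters in two ways: it makes $x\mapsto x^\alpha$ subadditive, and it makes $\log N=qb_N^\alpha$ smaller than $b_N$ by a power. The value $\beta=2$ plays no special role. The interarrival times enter the estimates only through the strong law of large numbers.

From Assumption \ref{ass:scaling}, we draw two consequences. First, regular variation gives, for all $y>0$,
\begin{align}\label{eq:frechet}
c_N\Prob(B>a_Ny)\LimitN y^{-\beta},\qquad\text{and hence}\qquad\Prob(B\leq a_Ny)^{c_N}\LimitN\exp(-y^{-\beta}).
\end{align}
Second, for $1<p<\beta$, Markov's inequality gives $1\sim c_N\Prob(B>a_N)\leq\E[B^p]\,b_N^p/c_N^{p-1}$. Thus, there is a constant $\gamma>0$ such that, for large $N$,
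\begin{align}\label{eq:poly}
c_N\leq b_N^{\gamma}.
\end{align}
In particular, the number of jobs in Theorem \ref{thm:main} is at most a power of $\log N$.

\section{Preliminary results}\label{sec:prelim}

We control the bounded parts in \eqref{eq:split} with the following standard inequality.

\begin{lemma}[Hoeffding's inequality {\cite[Thm.\ 2]{Hoeffding}}]\label{lem:hoeffding}
Let $V_1,\ldots,V_n$ be independent, with $0\leq V_j\leq v_j$ for constants $v_j$. For $y>0$ and either choice of sign,
\[
\Prob\Big(\pm\sum_{j\leq n}(V_j-\E[V_j])>y\Big)\leq\exp\left(-\frac{2y^2}{\sum_{j\leq n}v_j^2}\right).
\]
\end{lemma}

Next, we show that a whole row of excesses has essentially the same tail bound as a single factor $A$.

\begin{lemma}\label{lem:row}
For every $0<r<q$, there is a constant $C_r$ such that, for all $n\geq1$ and $y>0$,
\[
\Prob\Big(\sum_{j\leq n}R^{(n)}_{i,j}>y\Big)\leq C_r\exp(-ry^{\alpha}).
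\]
\end{lemma}
\begin{proof}
Fix $r<r'<q$. By Assumption \ref{ass:model}, $C=\E[\exp(r'A^\alpha)]$ is finite. Since $K_n^\alpha=(\log n)^2$,
\[
\E\big[\exp\big(r(R^{(n)}_{i,j})^\alpha\big)\big]\leq1+\E\big[\exp(rA^\alpha)\mathbf 1(A>K_n)\big]\leq1+Ce^{-(r'-r)(\log n)^2}.
\]
The inequality $(\sum_jx_j)^\alpha\leq\sum_jx_j^\alpha$ for $x_j\geq 0$, together with independence, now gives
\[
\E\Big[\exp\Big(r\Big(\sum_{j\leq n}R^{(n)}_{i,j}\Big)^\alpha\Big)\Big]\leq\exp\big(Cne^{-(r'-r)(\log n)^2}\big).
\]
The right-hand side is bounded in $n$, and Markov's inequality finishes the proof.
\end{proof}

The last lemma is the familiar fact that a path can be sampled on a fine grid; cf.\ \cite[Sec.\ 12]{Billingsley}. From here on, we write $t_N=\lfloor tc_N\rfloor/c_N$.

\begin{lemma}\label{lem:grid}
If $z\in D[0,T]$ is continuous at $T$, then the paths $t\mapsto z(t_N)$ converge to $z$ in $D[0,T]$.
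\end{lemma}
\begin{proof}
Given $\epsilon>0$, choose $0=u_0<\cdots<u_m=T$ such that $z$ oscillates by at most $\epsilon$ on each of the cells $[u_0,u_1),\ldots,[u_{m-2},u_{m-1}),[u_{m-1},u_m]$. For large $N$, let $\lambda_N$ be the piecewise linear increasing bijection of $[0,T]$ that sends $\lceil u_kc_N\rceil/c_N$ to $u_k$ for $0<k<m$. Then $|\lambda_N(t)-t|\leq1/c_N$. For $0<k<m$, we have $t_N\geq u_k$ if and only if $\lambda_N(t)\geq u_k$. Hence $t_N$ and $\lambda_N(t)$ lie in the same cell, and $|z(t_N)-z(\lambda_N(t))|\leq\epsilon$.
\end{proof}

\section{Uniform approximation of the arriving work}\label{sec:approx}

We now carry out the three steps of Section \ref{subsec:ideas}. In this section and the next, $n=\lfloor Tc_N\rfloor$, and we drop the superscripts in \eqref{eq:split}. By \eqref{eq:poly}, we have $\log n=O(\log b_N)$, so $K_n$ grows more slowly than any positive power of $b_N$.

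\begin{lemma}[The bounded parts]\label{lem:drift}
As $N\to\infty$,
\[
\Delta_N:=\frac1{c_N}\max_{i\leq N}\max_{k\leq n}\Big|\sum_{j\leq k}(U_{i,j}B_j-T_j+\mu)\Big|\LimitP0.
\]
\end{lemma}
\begin{proof}
The sum equals
\[
\sum_{j\leq k}(U_{i,j}-\E[U_{i,j}])B_j+\sum_{j\leq k}(\E[A]B_j-T_j+\mu)-\E[(A-K_n)^+]\sum_{j\leq k}B_j.
\]
The last two terms do not depend on $i$. Almost surely, they are $o(c_N)$ uniformly in $k\leq n$, by the strong law of large numbers and because $\E[(A-K_n)^+]\to0$. For the first term, observe that
\[
Q_N:=\frac{b_N}{c_N^2}\sum_{j\leq n}B_j^2\leq\frac{B^*(0,n)}{a_N}\cdot\frac{1}{c_N}\sum_{j\leq n}B_j
\]
is bounded in probability, by \eqref{eq:frechet} and the law of large numbers. We apply Lemma \ref{lem:hoeffding} conditionally on $(B_j)$, with $v_j=K_nB_j$, and sum over $i$ and $k$. For all $\epsilon,C>0$, this yields
\[
\Prob\Big(\max_{i\leq N}\max_{k\leq n}\Big|\sum_{j\leq k}(U_{i,j}-\E[U_{i,j}])B_j\Big|>\epsilon c_N\Big)\leq\Prob(Q_N>C)+2Nn\exp\left(-\frac{2\epsilon^2b_N}{CK_n^2}\right).
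\]
The last term vanishes as $N\to\infty$, since $\log(Nn)=O(b_N^\alpha)=o(b_N/K_n^2)$. It remains to let $C\to\infty$.
\end{proof}

\begin{lemma}[The excesses]\label{lem:matrix}
Let $0<\epsilon<1$. With probability tending to $1$, the inequalities
\begin{align}\label{eq:sandwich}
(1-\epsilon)b_N\max_{j\leq n}w_j\leq\max_{i\leq N}\sum_{j\leq n}R_{i,j}w_j\leq(1+\epsilon)b_N\max_{j\leq n}w_j
\end{align}
hold simultaneously for all $w_1,\ldots,w_n\geq0$.
\end{lemma}
\begin{proof}
The upper bound holds if every row of $(R_{i,j})_{i\leq N,j\leq n}$ has sum at most $(1+\epsilon)b_N$. Choose $r<q$ with $r(1+\epsilon)^\alpha>q$. By Lemma \ref{lem:row}, the probability that some row has a larger sum is at most
\[
C_rN^{1-r(1+\epsilon)^\alpha/q}\LimitN0.
\]
The lower bound holds if every column has an entry above $(1-\epsilon)b_N$, as one sees by looking at a column of largest weight. Since $K_n=o(b_N)$, a given entry is this large with probability $\Prob(A>(1-\epsilon)b_N+K_n)=N^{-(1-\epsilon)^\alpha+o(1)}$. The probability that some column has no such entry is therefore at most
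\[
n\exp\big(-N^{1-(1-\epsilon)^\alpha+o(1)}\big)\LimitN0.\qedhere
\]
\end{proof}

\begin{lemma}[The job sizes]\label{lem:coupling}
For each $N$, a sequence $(B_j)$ of independent copies of $B$ can be constructed as a function of $X$, in such a way that, almost surely,
\[
\eta_N:=\max_{0\leq k\leq l\leq n}\left|\frac{B^*(k,l)}{a_N}-X_{(k/c_N,l/c_N)}\right|\LimitN0.
\]
\end{lemma}
\begin{proof}
Put $g_N(0)=0$ and, for $x>0$,
\[
g_N(x)=\inf\big\{y\geq0:\Prob(B\leq a_Ny)^{c_N}\geq\exp(-x^{-\beta})\big\}.
\]
By \eqref{eq:frechet}, the condition in braces eventually holds if $y>x$, and eventually fails if $y<x$. Hence $g_N(x)\to x$. The functions $g_N$ are non-decreasing and their limit is continuous, so the convergence is uniform on bounded intervals.

The variables $\xi_j=X_{((j-1)/c_N,j/c_N)}$ are independent, and $\exp(-\xi_j^{-\beta}/c_N)$ is uniform on $(0,1)$. We set $B_j=a_Ng_N(\xi_j)$. This is the quantile function of $B$ evaluated at that uniform variable, so $(B_j)$ has the required law. Since $g_N$ is non-decreasing, $B^*(k,l)/a_N=g_N(X_{(k/c_N,l/c_N)})$. Thus, $\eta_N\leq\sup_{0\leq x\leq X_T}|g_N(x)-x|\to0$.
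\end{proof}

\section{Process convergence in $D[0,T]$}\label{sec:process}

Both functional limits are obtained by taking maxima in one approximation.

\begin{proof}[Proof of Theorems \ref{thm:aux} and \ref{thm:main}]
In the $N$-th system, we use the job sizes of Lemma \ref{lem:coupling}, and we take $(A_{i,j})$ and $(T_j)$ independent of $X$. This does not change the law of that system, so Lemmas \ref{lem:drift} and \ref{lem:matrix} remain valid. For $0\leq k\leq l\leq n$, we have
\[
S_i(k,l)=\sum_{j=k+1}^lR_{i,j}B_j-\mu(l-k)+\sum_{j=k+1}^l(U_{i,j}B_j-T_j+\mu),
\]
where the last sum is at most $2c_N\Delta_N$ in absolute value. We apply \eqref{eq:sandwich} with $w_j=B_j\mathbf 1(k<j\leq l)$ and recall that $b_N/c_N=1/a_N$. With probability tending to $1$, we get
\[
D_N:=\max_{0\leq k\leq l\leq n}\left|\frac{\max_{i\leq N}S_i(k,l)}{c_N}-\Big(X_{(k/c_N,l/c_N)}-\mu\frac{l-k}{c_N}\Big)\right|\leq2\Delta_N+\epsilon(X_T+\eta_N)+\eta_N.
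\]
As $\epsilon$ is arbitrary, $D_N\LimitP0$.

Now take $l=\lfloor tc_N\rfloor$ and maximize over $k$. In the supremum that defines $Z(t_N)$, rounding $s$ down to a multiple of $1/c_N$ does not decrease $X_{(s,t_N)}$ and changes the drift term by at most $\mu/c_N$. Hence, by \eqref{eq:W},
\begin{align}\label{eq:closeZ}
\sup_{t\in[0,T]}\left|\frac{\max_{i\leq N}W_i(tc_N)}{c_N}-Z(t_N)\right|\leq D_N+\frac{\mu}{c_N}\LimitP0.
\end{align}
If instead we take $k=0$, maximize over $l\leq tc_N$, and round $s$ up in the definition of $Y(t_N)$, we get
\begin{align}\label{eq:closeY}
\sup_{t\in[0,T]}\left|\max_{0\leq l\leq tc_N}\frac{\max_{i\leq N}S_i(0,l)}{c_N}-Y(t_N)\right|\leq D_N+\frac{\mu}{c_N}\LimitP0.
\end{align}

It remains to check that Lemma \ref{lem:grid} applies to the paths of $Y$ and $Z$. For $t\leq u$, the definitions give
\[
0\leq Y(u)-Y(t)\leq X_{(t,u)},\qquad-\mu(u-t)\leq Z(u)-Z(t)\leq X_{(t,u)}.
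\]
In particular, $Y(t)$ and $Z(t)+\mu t$ are monotone, so left limits exist. Almost surely, the Poisson process has no point at time $T$, and it has finitely many points above each positive height during $[0,T]$. Then $X_{(t,u)}\to0$ as $u\downarrow t$ for every $t<T$, and $X_{(t,T)}\to0$ as $t\uparrow T$. Thus, $Y$ and $Z$ lie in $D[0,T]$ and are continuous at $T$.

By Lemma \ref{lem:grid} and \eqref{eq:closeZ}, the $d$-distance between the scaled maximum waiting time and $Z$ tends to $0$ in probability, which proves Theorem \ref{thm:main}. In the same way, \eqref{eq:closeY} proves Theorem \ref{thm:aux}.
\end{proof}

\section{Convergence in steady state}\label{sec:steady}

For the steady state, we show that with high probability, none of the $N$ random walks is positive after a large multiple of $c_N$ steps. Lemmas \ref{lem:hoeffding} and \ref{lem:row} suffice, because their bounds can be summed over time.

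\begin{proof}[Proof of Theorem \ref{thm:steady}]
Let $M\geq1$. Evaluation at $M$ is continuous on $D[0,M]$, and $Y(M)$ has no atom at $x$ by Proposition \ref{prop:marginal}, which is proved independently below. Theorem \ref{thm:aux} therefore gives
\[
\Prob\Big(\max_{i\leq N}\max_{0\leq k\leq Mc_N}S_i(0,k)>xc_N\Big)\LimitN\Prob(Y(M)>x).
\]
As $M\to\infty$, the right-hand side increases to the claimed limit. Hence, it is enough to prove that
\begin{align}\label{eq:late}
\lim_{M\to\infty}\limsup_{N\to\infty}\Prob\big(S_i(0,k)>0\text{ for some }i\leq N\text{ and }k\geq Mc_N\big)=0.
\end{align}

We first control the job sizes. Fix $1<p<\beta$ and $1/p<\rho<1$, and put $h_k=b_N(k/c_N)^{1-\rho}$, so that $k/h_k=a_N(k/c_N)^\rho$. Let $G$ be the event that, for all $k\geq Mc_N$,
\begin{align}\label{eq:good}
B^*(0,k)\leq\frac{k}{h_k},\qquad\sum_{j\leq k}B_j\leq2k\E[B],\qquad\sum_{j\leq k}(\E[A]B_j-T_j)\leq-\frac{\mu k}{2}.
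\end{align}
Potter's bound \cite[Thm.\ 1.5.6]{BGT} states that $\Prob(B>ua)\leq\frac32u^{-p}\,\Prob(B>a)$ for all $u\geq1$ once $a$ is large. For large $N$, we thus have $\Prob(B>ua_N)\leq2u^{-p}/c_N$ for all $u\geq1$. The probability that the first condition in \eqref{eq:good} fails for some $k\geq Mc_N$ is then at most
\[
\sum_{j\geq1}\Prob\big(B>a_N\max(M,j/c_N)^\rho\big)\leq2\int_0^\infty\max(M,u)^{-p\rho}\,du=\frac{2p\rho}{p\rho-1}M^{1-p\rho}.
\]
By the strong law of large numbers, the other two conditions hold for all $k\geq c_N$ with probability tending to $1$. Therefore, $\lim_{M\to\infty}\limsup_{N\to\infty}\Prob(G^c)=0$.

Now let $k\geq Mc_N$, and use the splitting \eqref{eq:split} at level $K_k$. Since $\E[U^{(k)}_{i,j}]\leq\E[A]$, on $G$ the inequality $S_i(0,k)>0$ forces
\[
\sum_{j\leq k}\big(U^{(k)}_{i,j}-\E[U^{(k)}_{i,j}]\big)B_j>\frac{\mu k}{4}\qquad\text{or}\qquad\sum_{j\leq k}R^{(k)}_{i,j}>\frac{\mu h_k}{4}.
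\]
On $G$, we also have $\sum_{j\leq k}B_j^2\leq2k^2\E[B]/h_k$. We condition on $(B_j)$ and $(T_j)$, and apply Lemma \ref{lem:hoeffding} and Lemma \ref{lem:row} with $r=q/2$, to obtain
\begin{align}\label{eq:onek}
\Prob\big(G\cap\{S_i(0,k)>0\}\big)\leq\exp\left(-\frac{\mu^2h_k}{16\E[B]K_k^2}\right)+C_{q/2}\exp\left(-\frac q2\Big(\frac{\mu h_k}{4}\Big)^{\alpha}\right).
\end{align}
By \eqref{eq:poly}, for large $N$ and all $k\geq c_N$, we have $h_k\geq k^\kappa$ with $\kappa=\min(1/\gamma,1-\rho)$, and consequently $K_k^2\leq h_k^{1-\alpha}$. The right-hand side of \eqref{eq:onek} is then at most $C\exp(-2\theta h_k^\alpha)$, with $C,\theta>0$ independent of $k$, $M$, and $N$. Furthermore, $h_k^\alpha\geq M^{\alpha(1-\rho)}(\log N)/q$, so $\exp(-\theta h_k^\alpha)\leq1/N$ as soon as $\theta M^{\alpha(1-\rho)}\geq q$. For such $M$,
\[
\sum_{i\leq N}\sum_{k\geq Mc_N}\Prob\big(G\cap\{S_i(0,k)>0\}\big)\leq C\sum_{k\geq Mc_N}\exp(-\theta k^{\kappa\alpha})\LimitN0.
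\]
Together with the bound on $\Prob(G^c)$, this proves \eqref{eq:late}.
\end{proof}

We close by reading off the marginal distributions from the Poisson process.

\begin{proof}[Proof of Proposition \ref{prop:marginal}]
We have $Y(t)>x$ exactly when there is a point $(\tau,y)$ with $\tau\leq t$ and $y>x+\mu\tau$. Likewise, $Z(t)>x$ exactly when there is a point with $\tau\leq t$ and $y>x+\mu(t-\tau)$. In both cases, the number of such points is Poisson distributed with mean
\[
\int_0^t(x+\mu\tau)^{-\beta}\,d\tau=\frac{x^{1-\beta}-(x+\mu t)^{1-\beta}}{\mu(\beta-1)}.
\]
This gives the first formula. The second follows by letting $t\to\infty$ in $\Prob(Y(t)>x)$.
\end{proof}

\end{document}
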